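\documentclass[11pt]{article}

\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\boldsymbol{\mathcal{B}}}
\DeclareMathOperator{\Per}{Per}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\title{A short proof of Schmidt's theorem for alternate base systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider greedy expansions in an alternate base $\BB=(\beta_1,\dots,\beta_p)$. Mas\'akov\'a and Pelantov\'a proved that if all rationals in $[0,1)$ have eventually periodic $\BB$-expansions, then $\delta=\beta_1\cdots\beta_p$ is a Pisot or a Salem number and each $\beta_i$ lies in $\Q(\delta)$. We give a self-contained proof of about one page, which uses neither matrices nor prime numbers. We also show that the rationals of an arbitrary open subinterval suffice.
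\end{abstract}

\section{Introduction}

In a Cantor real base $(\beta_k)_{k\ge1}$, the $k$-th digit of a number has weight $1/(\beta_1\cdots\beta_k)$. These systems, studied by Caalim and Demegillo~\cite{CD20} and by Charlier and Cisternino~\cite{CC21}, include the $\beta$-expansions of R\'enyi~\cite{R57} as the case of a constant sequence. A base that repeats a block of $p$ real numbers greater than $1$ is called alternate and is written $\BB=(\beta_1,\dots,\beta_p)$. Throughout, $\delta=\beta_1\cdots\beta_p$, and $\Per(\BB)$ is the set of those $x\in[0,1)$ whose greedy expansion is eventually periodic.

For $p=1$, a theorem of Schmidt~\cite{S80} says that only Pisot and Salem numbers can give eventually periodic expansions to all rationals in $[0,1)$. The first extension to alternate bases is due to Charlier, Cisternino and Kreczman.

\begin{theorem}[\cite{CCK24}]\label{thm:CCK}
If every rational in $[0,1)$ has an eventually periodic expansion in each of the $p$ cyclic shifts of $\BB$, then $\delta$ is a Pisot or a Salem number and $\beta_1,\dots,\beta_p\in\Q(\delta)$.
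\end{theorem}

Their proof takes one linear equation from each shift. Following~\cite{CCMP23}, it treats the resulting system by means of a determinant and the Perron--Frobenius theorem. They asked whether the hypothesis on $\BB$ alone is enough, and Mas\'akov\'a and Pelantov\'a showed that it is.

\begin{maintheorem}[\cite{MP24}]\label{thm:A}
Let $\BB=(\beta_1,\dots,\beta_p)$ be an alternate base such that $\Q\cap[0,\gamma)\subseteq\Per(\BB)$ for some $\gamma\in(0,1]$. Then $\delta$ is a Pisot or a Salem number and $\beta_1,\dots,\beta_p\in\Q(\delta)$.
\end{maintheorem}

The theorem is stated in~\cite{MP24} for $\gamma=1$, but it is proved there for every $\gamma$. That proof, the only one we know of, builds a $p\times p$ polynomial matrix from the expansions of $p$ selected rationals and then goes through four steps.
\begin{enumerate}
\item[(i)] A degree count in the determinant shows that $\delta$ is algebraic.
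\item[(ii)] A diagonal dominance estimate determines the rank of the matrix and gives $\beta_i\in\Q(\delta)$.
\item[(iii)] The construction is repeated with two families of prime denominators, supplied by the prime number theorem, and B\'ezout's identity shows that $\delta$ is an algebraic integer.
\item[(iv)] A limit argument excludes other conjugates of $\delta$ of modulus greater than $1$.
\end{enumerate}

The aim of this note is to remove steps (i)--(iii). The limit argument of step (iv) is applied in~\cite{CCK24,MP24} to a field embedding of $\Q(\delta)$, and so it has to wait until the $\beta_i$ are known to lie in that field. We observe that it needs only linearity and compatibility with multiplication by $\delta$. It can therefore be applied at the very start, to an embedding composed with a \emph{linear projection} onto $\Q(\delta)$. It then gives the conclusions of (i), (ii) and (iv) together. Integrality comes last, and follows from the expansion of a single fraction $1/q$. The proof is in Section~\ref{sec:A}.

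The limit argument itself is not ours: see~\cite[proof of Theorem~1]{CCK24} and~\cite[Lemma~9]{MP24}, which extend the result of~\cite{S80}. A fraction $1/q$ is used to prove integrality for $p=1$ in~\cite{CCK24}. The choice of a $q$ that clears the denominators of the digits appears in the treatment of pure periodicity in~\cite[Lemma~10]{MP24}. What we add is the projection and the order of the steps that it permits.

A base is said to have Property (PP) if, for some $\gamma\in(0,1]$, all rationals in $[0,\gamma)$ have purely periodic expansions. In Section~\ref{sec:B} we recover in a few lines the necessary condition for (PP) that accompanies Theorem~\ref{thm:A} in~\cite{MP24}.

\begin{maintheorem}[\cite{MP24}]\label{thm:B}
If $\BB$ has Property (PP), then $\delta$ is a Pisot or a Salem unit and $\beta_1,\dots,\beta_p\in\Q(\delta)$. Furthermore, the identity is the only embedding $\Q(\delta)\to\CC$ that sends all the $\beta_i$ to positive real numbers.
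\end{maintheorem}

In Section~\ref{sec:comments} we show that $[0,\gamma)$ may be replaced in Theorem~\ref{thm:A} by any open interval.

\section{Preliminaries}

Fix an alternate base $\BB=(\beta_1,\dots,\beta_p)$ and extend the indices by $\beta_{k+p}=\beta_k$. The weights $w_0=1$ and $w_k=1/(\beta_1\cdots\beta_k)$ decrease strictly to $0$ and satisfy
\begin{equation}\label{eq:w}
w_{k+p}=\delta^{-1}w_k,\qquad \beta_{k+1}=w_k/w_{k+1}\qquad(k\ge0).
\end{equation}

The $\BB$-expansion $d_{\BB}(x)=x_1x_2\cdots$ of $x\in[0,1)$ is produced by the greedy algorithm: $r_0=x$, $x_k=\lfloor\beta_kr_{k-1}\rfloor$ and $r_k=\beta_kr_{k-1}-x_k$. In particular $0\le x_k<\beta_k\le\delta$. Since $r_kw_k=x-\sum_{j\le k}x_jw_j$, the digits are the integers determined, one after another, by the inequalities
\begin{equation}\label{eq:greedy}
0\le x-\sum_{j=1}^kx_jw_j<w_k\qquad(k\ge1).
\end{equation}
It follows that $x=\sum_{k\ge1}x_kw_k$, and that $d_{\BB}(w_n)=0^{n-1}10^\omega$ for $n\ge1$, where $0^\omega$ is the infinite string of zeros. As the upper bounds in~\eqref{eq:greedy} are strict, it also follows that \emph{for each $m$, a sufficiently small increase of $x$ does not change its first $m$ digits}.

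By an embedding we mean a field homomorphism $\psi:\Q(\delta)\to\CC$; we do not assume that $\delta$ is algebraic. When it is, the values $\psi(\delta)$ are its conjugates. The number $\delta>1$ is a Pisot or a Salem number exactly when it is an algebraic integer whose other conjugates all have modulus at most $1$.

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

We first express periodicity by a finite sum. Let $x\in\Per(\BB)$, and choose an integer $s\ge1$ such that $ps$ is an eventual period of $d_{\BB}(x)=x_1x_2\cdots$. Put $c_k=x_k-x_{k-ps}$, where digits with index at most $0$ are zero. Only finitely many of the integers $c_k$ are non-zero. If complex numbers $u_k$ satisfy $u_{k+p}=\eta^{-1}u_k$ with $|\eta|>1$, then $\sum|u_k|<\infty$, and a shift of the summation index gives
\begin{equation}\label{eq:shift}
(1-\eta^{-s})\sum_{k\ge1}x_ku_k=\sum_{k\ge1}c_ku_k .
\end{equation}
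For $u_k=w_k$ and $\eta=\delta$, this reads
\begin{equation}\label{eq:finite}
(1-\delta^{-s})\,x=\sum_{k\ge1}c_kw_k .
\end{equation}

\begin{lemma}\label{l:key}
Suppose that $\Q\cap[0,\gamma)\subseteq\Per(\BB)$ for some $\gamma\in(0,1]$. Then
\begin{enumerate}
\item[1)] every embedding $\psi$ with $|\psi(\delta)|>1$ satisfies $\psi(\delta)=\delta$;
\item[2)] $\beta_1,\dots,\beta_p\in\Q(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V\subseteq\R$ be the $\Q(\delta)$-vector space spanned by $w_0,\dots,w_{p-1}$. By~\eqref{eq:w}, it contains every $w_k$. Complete $w_0=1$ to a basis of $V$. The first coordinate is then a $\Q(\delta)$-linear map $\pi:V\to\Q(\delta)$ with $\pi(1)=1$.

Let $\psi$ be an embedding such that $\eta=\psi(\delta)$ has modulus greater than $1$, and set $L=\psi\circ\pi$. The map $L$ is additive, fixes the rationals, and satisfies $L(\delta^{-1}y)=\eta^{-1}L(y)$ for $y\in V$. Hence~\eqref{eq:shift} holds for $u_k=L(w_k)$. For a rational $x\in\Per(\BB)$, applying $L$ to the finite sum~\eqref{eq:finite} gives $(1-\eta^{-s})x=\sum c_ku_k$. Since $\eta^{-s}\ne1$, comparison with~\eqref{eq:shift} yields
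\begin{equation}\label{eq:transfer}
x=\sum_{k\ge1}x_ku_k\qquad\text{for all } x\in\Q\cap\Per(\BB).
\end{equation}

Fix $n$ with $w_n<\gamma$, and let $m>n$. Every rational $x>w_n$ close enough to $w_n$ lies in $[0,\gamma)$ and has the same first $m$ digits as $w_n$, namely $0^{n-1}10^{m-n}$. By~\eqref{eq:transfer},
$$
|x-u_n|\le\delta\sum_{k>m}|u_k| .
$$
Letting first $x\to w_n$ and then $m\to\infty$, we obtain
\begin{equation}\label{eq:fixed}
w_n=u_n=\psi\bigl(\pi(w_n)\bigr)\qquad\text{for all sufficiently large } n.
\end{equation}
Thus $\eta=u_n/u_{n+p}=w_n/w_{n+p}=\delta$, which is Item~1). If we take for $\psi$ the identity, then~\eqref{eq:fixed} shows that $w_n\in\Q(\delta)$ for all large $n$. Hence $\beta_{n+1}=w_n/w_{n+1}\in\Q(\delta)$ for all large $n$, and Item~2) follows because the base is periodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $\delta$ were transcendental, then $\delta\mapsto-\delta$ would define an embedding, contrary to Item~1) of Lemma~\ref{l:key}. So $\delta$ is algebraic. By the same lemma, its other conjugates have modulus at most $1$, and all the $\beta_i$ lie in $\Q(\delta)$.

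It remains to prove that $\delta$ is an algebraic integer. Put $t=\delta^{-1}$. As $t$ is algebraic, $\Q(\delta)=\Q[t]$, so there is an integer $q>1/\gamma$ with $q\delta w_1,\dots,q\delta w_p\in\Z[t]$. By~\eqref{eq:w}, we have $qw_k\in t\Z[t]$ for every $k\ge1$. Equation~\eqref{eq:finite} for $x=1/q$ now gives
$$
1=t^s+\sum_{k\ge1}c_k\,qw_k\in t\Z[t].
$$
So $1=a_1t+\dots+a_Nt^N$ with integers $a_j$, that is, $\delta^N=a_1\delta^{N-1}+\dots+a_N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

The following is a shortened form of the deduction in~\cite{MP24}, which adapts arguments of Akiyama~\cite{A98}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\gamma$ be as in Property (PP). By Theorem~\ref{thm:A}, $\delta$ is a Pisot or a Salem number and $\beta_i\in\Q(\delta)=\Q[\delta]$. Choose an integer $q>1/\gamma$ with $qw_1,\dots,qw_p\in\Z[\delta]$. The expansion of $x=1/q$ is purely periodic, say with period $ps$, so $c_k=x_k$ for $k\le ps$ and $c_k=0$ for $k>ps$. Multiplied by $q\delta^s$, equation~\eqref{eq:finite} becomes
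\begin{equation}\label{eq:pure}
\delta^s-1=\sum_{j=0}^{s-1}\sum_{i=1}^{p}x_{jp+i}\,\delta^{s-j}\,qw_i .
\end{equation}
The right side lies in $\delta\Z[\delta]$. Hence so does $1$, and $\delta$ is a unit.

Let $\psi$ be an embedding with all $\psi(\beta_i)$ positive. Then $\psi(\delta)$ and all $\psi(w_i)$ are positive. The digits in~\eqref{eq:pure} are non-negative and not all zero, so applying $\psi$ gives $\psi(\delta)^s>1$. By Lemma~\ref{l:key}, $\psi$ is the identity.
\end{proof}

\section{Comments}\label{sec:comments}

The position of the interval in Theorem~\ref{thm:A} is not essential, and only integrality needs more than a dense set of rationals.

\begin{proposition}\label{p:local}
Let $I\subseteq(0,1)$ be a non-empty open interval.
\begin{enumerate}
\item[1)] If $\Q\cap\Per(\BB)$ is dense in $I$, then $\delta$ is algebraic, its other conjugates have modulus at most $1$, and $\beta_1,\dots,\beta_p\in\Q(\delta)$.
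\item[2)] If $\Q\cap I\subseteq\Per(\BB)$, then in addition $\delta$ is a Pisot or a Salem number.
\end{enumerate}
\end{proposition}

\begin{proof}
1) Define $L$ and $u_k$ as in the proof of Lemma~\ref{l:key}. The derivation of~\eqref{eq:transfer} did not use the hypothesis of that lemma. Suppose that $y\in I$ has a finite expansion $y_1\cdots y_N0^\omega$. Letting $x$ decrease to $y$ within $\Q\cap\Per(\BB)$, we get as before $y=\sum_{k\le N}y_ku_k=L(y)$.

Such a $y$ exists. Indeed, by~\eqref{eq:greedy} a prefix of an expansion followed by $0^\omega$ is again an expansion, and we may take a long prefix of the expansion of any point of $I$. For all large $n$, the number $y+w_n$ lies in $I$ and, again by~\eqref{eq:greedy}, has the finite expansion $y_1\cdots y_N0^{n-N-1}10^\omega$. Therefore $L(w_n)=L(y+w_n)-L(y)=w_n$. This is~\eqref{eq:fixed}, from which the three assertions were deduced in Section~\ref{sec:A}.

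2) By Item~1), we can choose a positive integer $q$ with $qw_k\in t\Z[t]$ for all $k\ge1$, where $t=\delta^{-1}$. After replacing $q$ by a multiple, we may assume that $I$ contains $a/q$ and $(a+1)/q$ for some integer $a$. Equation~\eqref{eq:finite} for $x=a/q$ gives $a=at^s+\sum c_k\,qw_k\in t\Z[t]$, and likewise $a+1\in t\Z[t]$. Hence $1\in t\Z[t]$, and $\delta$ is an algebraic integer.
\end{proof}

Density alone does not imply integrality: for $p=1$ and $\delta=3/2$, the numbers with finite expansions are rational and dense in $[0,1)$.

By Item~1), the set $\Q\cap\Per(\BB)$ is nowhere dense whenever $\delta$ is an algebraic integer that is neither a Pisot nor a Salem number. For $p=1$ this is due to Schmidt~\cite{S80}. For general $p$ it was proved in~\cite[Theorem~3]{CCK24}, also by perturbing finite expansions, under the assumption that $\beta_1,\dots,\beta_p\in\Q(\delta)$. Proposition~\ref{p:local} shows that the set is nowhere dense as well whenever that assumption fails.

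\end{document}
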